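\documentclass[10pt,twoside,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathdots,xcolor,ytableau,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\adots}{\raisebox{-2pt}{$\iddots$}}
\definecolor{gray}{RGB}{230,230,230}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\kk}{{\bf k}}
\newcommand{\oI}{\mathsf{I}}
\newcommand{\oJ}{\mathsf{J}}
\newcommand{\oK}{\mathsf{K}}
\newcommand{\oP}{\mathsf{P}}
\newcommand{\oQ}{\mathsf{Q}}
\ytableausetup{mathmode,boxsize=1.2em,aligntableaux=center}

\title{A short proof of the checkerboard formulas\\ for odd single zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bachmann and Yamasaki showed that the Schur multiple zeta values of two families of ribbons, filled alternately with $1$ and $3$, are rational multiples of $\zeta(4n+1)$ and $\zeta(4n+3)$, and they asked for a more elementary proof. We give one. The product rule of calculus shows that the two families are the even and the odd half of the single sequence $\zeta^\star(1,\{2\}^n)$, which is summed by telescoping. No hypergeometric identity, gamma function or quoted evaluation of multiple zeta values is needed. We also obtain their determinant formula for arbitrary stairs from one matrix factorization.

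\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 11M32, 05E05.
\end{abstract}

\section{Introduction}

This note gives a short and self-contained proof of the formulas of Bachmann and Yamasaki \cite{BY} which express every odd single zeta value as a Schur multiple zeta value. Schur multiple zeta values \cite{NPY} are sums over semi-standard Young tableaux. For one column and for one row they are the multiple zeta and zeta-star values
\[
\zeta(k_1,\dots,k_r)=\sum_{0<m_1<\dots<m_r}\frac1{m_1^{k_1}\cdots m_r^{k_r}}\,,\qquad
\zeta^\star(k_1,\dots,k_r)=\sum_{0<m_1\le\dots\le m_r}\frac1{m_1^{k_1}\cdots m_r^{k_r}}\,,
\]
where $k_i\ge1$ and $k_r\ge2$. We write $\{\cdots\}^n$ for a string repeated $n$ times. The central result of \cite{BY}, Theorem 3.5 there, is the pair of identities
\begin{equation}\label{eq:intro}
\zeta\left(\ {\footnotesize
\begin{ytableau}
\none & \none & \none & 1\\
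\none & \none & \adots & *(gray)3\\
\none & 1 & \adots\\
1 & *(gray)3
\end{ytableau}}\ \right)=\frac{2}{4^n}\zeta(4n+1)\,,\qquad
\zeta\left(\ {\footnotesize
\begin{ytableau}
\none & \none & 1 & *(gray)3\\
\none & \adots & *(gray)3\\
1 & \adots\\
*(gray)3
\end{ytableau}}\ \right)=\frac1{4^n}\zeta(4n+3)\,,
\end{equation}
in which both ribbons have $2n+1$ boxes. Combined with the determinant formula for stairs \cite[Theorem 4.1]{BY}, the second identity produces Hankel determinants such as
\[
\zeta\left(\ {\footnotesize
\begin{ytableau}
*(gray)3 & 1 & *(gray)3\\
1 & *(gray)3\\
*(gray)3
\end{ytableau}}\ \right)=\frac1{4^2}
\begin{vmatrix}\zeta(3)&\zeta(7)\\ \zeta(7)&\zeta(11)\end{vmatrix}.
\]

In \cite{BY} the ribbons are first reduced to columns by the harmonic product, and the two identities are then treated separately. The first uses the hypergeometric product formula of Borwein, Bradley, Broadhurst and Lison\v{e}k \cite[Theorem 11.1]{BBBL}, Gauss's summation theorem, contiguous relations and Ramanujan's expansion of a zero-balanced ${}_2F_1$. The second is deduced from the evaluation of $\zeta(3,\{1,3\}^n)$ by Bowman and Bradley \cite[Theorem 1]{BB03}, which has a hypergeometric proof of its own. A more elementary argument is asked for in \cite[Section 5]{BY}. Since then Bachmann and Charlton \cite{BC} have treated all checkerboard shapes, taking \eqref{eq:intro} as an input, and Fan, Lin and Yu \cite{FLY} have proved the column formula $4^n\zeta(\{1,3\}^n)=\zeta(\{4\}^n)$ by counting linear extensions. We are not aware of another proof of \eqref{eq:intro}.

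Our proof works with the ribbons themselves and handles both at once. If $A_{1,3}(n)$ and $B_{1,3}(n)$ denote the left-hand sides of \eqref{eq:intro}, then differentiating four products gives
\begin{equation}\label{eq:key}
4^nA_{1,3}(n)=\zeta^\star(1,\{2\}^{2n})\,,\qquad 2\cdot4^nB_{1,3}(n)=\zeta^\star(1,\{2\}^{2n+1})\,.
\end{equation}
So \eqref{eq:intro} is the known formula $\zeta^\star(1,\{2\}^n)=2\zeta(2n+1)$, split by parity. The whole argument, including a proof of that formula, is in Section \ref{sec:ribbons}. In Section \ref{sec:stairs} we prove the determinant formula for all stairs and all entries $a,b$. The only result we quote is the Lindstr\"om--Gessel--Viennot lemma, and it is needed only for the stairs. Section \ref{sec:discussion} says which ideas come from earlier work.

\section{Schur multiple zeta values}

\subsection{Notations}
Unless a range is given, summation variables run over $\N=\{1,2,\dots\}$. Partitions are padded with zeros, $\mu'$ is the conjugate of $\mu$, and $\mu\subset\lambda$ means that $\mu_i\le\lambda_i$ for all $i$. The diagram $\lambda/\mu$ consists of the boxes $(i,j)$ with $\mu_i<j\le\lambda_i$. A box is a corner if it has no neighbour to its right and none below it. We put $\delta_N=(N,N-1,\dots,1)$ and $\delta_0=\delta_{-1}=\emptyset$.

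\subsection{Checkerboard style Schur multiple zeta values}
For a filling $\kk=(k_{i,j})$ of $\lambda/\mu$ by positive integers let
\[
\zeta(\kk)=\sum_{(m_{i,j})}\ \prod_{(i,j)\in\lambda/\mu}m_{i,j}^{-k_{i,j}}\,,
\]
where the sum is over the semi-standard tableaux, that is, over the fillings with $m_{i,j}\le m_{i,j+1}$ and $m_{i,j}<m_{i+1,j}$. Let $a\ge1$ and $b\ge2$ be integers, and suppose that $i+j$ has the same parity at all corners. Put $b$ in the boxes of this parity and $a$ in the others. The resulting value is denoted by $\zeta(a,b;\lambda/\mu)$. For the shapes considered here, convergence will follow from the proofs.

\section{Ribbons}\label{sec:ribbons}

The primitive ribbons in \eqref{eq:intro} have the shapes $(n+1,n+1,n,\dots,2)/\delta_n$ and $\delta_{n+1}/\delta_{n-1}$. Read from the bottom left, their checkerboard values are
\begin{align*}
A_{a,b}(n)&=\sum_{p_0\le q_1>p_1\le\dots\le q_n>p_n}\frac1{p_0^a\,q_1^b\,p_1^a\cdots q_n^b\,p_n^a}&&(n\ge1)\,,\\
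B_{a,b}(n)&=\sum_{q_0>p_1\le q_1>\dots>p_n\le q_n}\frac1{q_0^b\,p_1^a\,q_1^b\cdots p_n^a\,q_n^b}&&(n\ge0)\,.
\end{align*}

\begin{thm}[{\cite[Theorem 3.5]{BY}}]\label{thm:AB}\leavevmode
\begin{enumerate}[i)]
\item If $n\ge1$, then $A_{1,3}(n)=2\cdot4^{-n}\zeta(4n+1)$.
\item If $n\ge0$, then $B_{1,3}(n)=4^{-n}\zeta(4n+3)$.
\end{enumerate}
\end{thm}

\subsection{Primitive ribbons as integrals}
For functions on $(0,1)$ and $0\le x\le1$ we use the operators
\[
(\oI f)(x)=\int_0^x\frac{f(t)}{1-t}\,dt\,,\qquad
(\oJ f)(x)=\int_0^x\frac{f(t)}{t}\,dt\,,\qquad
(\oK f)(x)=\int_x^1\frac{f(t)}{t}\,dt\,,
\]
and their composites $\oP=\oK\oI$ and $\oQ=\oK\oJ\oI\oI$. By the geometric series,
\[
\oI(1-x^m)=\sum_{p\le m}\frac{x^p}p\,,\qquad
\oI x^p=\sum_{q>p}\frac{x^q}q\,,\qquad
\oJ x^q=\frac{x^q}q\,,\qquad
\oK x^q=\frac{1-x^q}q\,.
\]
The constant function $1$ is covered by $m=\infty$ in the first rule and by $p=0$ in the second. All terms are non-negative, so we may integrate termwise and find
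\begin{equation}\label{eq:PQ}
\oP(1-x^m)=\sum_{p\le m}\frac{1-x^p}{p^2}\,,\qquad
\oQ(1-x^m)=\sum_{p\le m}\ \sum_{q>p}\frac{1-x^q}{p\,q^3}\,.
\end{equation}

\begin{lemma}\label{lem:int}
We have $A_{1,3}(n)=(\oI\oQ^n1)(1)$ for $n\ge1$ and $B_{1,3}(n)=(\oJ\oI\oI\oQ^n1)(1)$ for $n\ge0$.
\end{lemma}
\begin{proof}
Iterating \eqref{eq:PQ} shows that $\oI\oQ^n1$ is the series $A_{1,3}(n)$ with the numerator $x^{p_0}$. This gives the first claim.

If we start instead from $\oK\oJ\oI1=\sum_q(1-x^q)/q^3$, we obtain the series $B_{1,3}(n)$ with the numerator $1-x^{q_0}$. Hence $B_{1,3}(n)=(\oQ^n\oK\oJ\oI1)(0)$. Written out, this is an integral over $t_1,\dots,t_{4n+3}\in(0,1)$, with $t_i>t_{i+1}$ for $i\equiv3\pmod4$ and $t_i<t_{i+1}$ otherwise. The $i$-th measure is $dt_i/(1-t_i)$ for $i\equiv0,1$ and $dt_i/t_i$ for $i\equiv2,3$. Substitute $u_i=1-t_{4n+4-i}$. The descents are now at $i\equiv0$, and the measures are $du_i/(1-u_i)$ for $i\equiv1,2$ and $du_i/u_i$ for $i\equiv3,0$. This integral is $(\oJ\oI\oI\oQ^n1)(1)$.
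\end{proof}

\subsection{Primitive ribbons and zeta-star values}
Put $f_n=\oP^n1$ and $g_n=\oI f_n$. Then $f_0=1$ and $g_0=-\log(1-x)$, and for $n\ge1$ equation \eqref{eq:PQ} gives
\begin{equation}\label{eq:fg}
f_n(x)=\sum_{m_1\le\dots\le m_n}\frac{1-x^{m_1}}{m_1^2\cdots m_n^2}\,,\qquad
g_n(x)=\sum_{m_0\le m_1\le\dots\le m_n}\frac{x^{m_0}}{m_0\,m_1^2\cdots m_n^2}\,.
\end{equation}
These functions are continuous on $[0,1]$, with $f_n(1)=g_n(0)=0$ and $g_n(1)=\zeta^\star(1,\{2\}^n)$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:prod}
For $n\ge0$ and $0<x<1$,
\[
4^n\,\oI\oQ^n1=\sum_{i=0}^{2n}(-1)^if_i\,g_{2n-i}\,,\qquad
2\cdot4^n\,\oJ\oI\oI\oQ^n1=\sum_{i=0}^{2n+1}(-1)^if_i\,g_{2n+1-i}\,.
\]
\end{lemma}
\begin{proof}
We work coefficientwise with formal power series in $s$. Let $f_\pm=\sum_{n\ge0}(\pm s)^nf_n$ and $g_\pm=\sum_{n\ge0}(\pm s)^ng_n$. Since $f_{n+1}=\oK g_n$ and $g_n=\oI f_n$, the derivatives in $x$ satisfy
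\[
xf_\pm'=\mp s\,g_\pm\,,\qquad(1-x)g_\pm'=f_\pm\,.
\]
Consider the four power series
\[
E_0=f_+f_-\,,\qquad E_1=\frac{g_+f_-+f_+g_-}2\,,\qquad E_2=\frac{g_+g_-}2\,,\qquad E_3=\frac{g_+f_--f_+g_-}{4s}\,.
\]
The product rule gives
\[
(1-x)E_1'=E_0\,,\qquad(1-x)E_2'=E_1\,,\qquad xE_3'=E_2\,,\qquad xE_0'=-4s^2E_3\,.
\]
As $E_1,E_2,E_3$ vanish at $x=0$ and $E_0=1$ at $x=1$, we get
\[
E_1=\oI E_0\,,\qquad E_2=\oI E_1\,,\qquad E_3=\oJ E_2\,,\qquad E_0=1+4s^2\,\oK E_3\,.
\]
Thus $E_0=1+4s^2\oQ E_0$, and so $E_0=\sum_{n\ge0}4^ns^{2n}\,\oQ^n1$. Now take the coefficient of $s^{2n}$ in $\oI E_0=E_1$ and in $\oJ\oI\oI E_0=E_3$.
\end{proof}

The following formula is due to Vasil'ev, to Zlobin and to Ohno and Wakabayashi; see \cite{OW} and the references in \cite[Section 2]{HHT}. We include the telescoping proof of Hessami Pilehrood, Hessami Pilehrood and Tauraso \cite{HHT}, slightly shortened.

\begin{lemma}\label{lem:star}
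If $n\ge1$, then $\zeta^\star(1,\{2\}^n)=2\zeta(2n+1)$.
\end{lemma}
\begin{proof}
For $m\ge0$ and $k\ge1$ let $c(m,k)=\prod_{j=1}^k\frac{m+1-j}{m+j}$. This is $0$ for $m<k$ and increases to $1$ as $m\to\infty$. For $m\ge1$ we have
\[
\frac{k^2}{m^2}\,c(m,k)=c(m,k)-c(m-1,k)\,,\qquad
2k\,c(m,k)=(m+k)\,c(m,k)-(m+k+1)\,c(m,k+1)\,.
\]
Summing the first relation over $m$ and the second over $k$ yields
\[
\sum_{m\le M}\frac{c(m,k)}{m^2}=\frac{c(M,k)}{k^2}\,,\qquad m=2\sum_kk\,c(m,k)\,.
\]
Apply the operation $u\mapsto\sum_{m\le M}u(m)/m^2$ to the last identity $n+1$ times. The result is
\[
\sum_{m_0\le\dots\le m_n\le M}\frac1{m_0\,m_1^2\cdots m_n^2}=2\sum_k\frac{c(M,k)}{k^{2n+1}}\,,
\]
and the claim follows by monotone convergence as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AB}]
Let $x\to1$ in Lemma \ref{lem:prod}. By Lemma \ref{lem:int} the left-hand sides tend to $4^nA_{1,3}(n)$ and $2\cdot4^nB_{1,3}(n)$. Since $1-x^m\le\min(1,m(1-x))\le\sqrt{m(1-x)}$, equation \eqref{eq:fg} gives $f_i=O(\sqrt{1-x})$ for $i\ge1$. Each $g_j$ is $O(|\log(1-x)|)$. So on the right only the terms with $i=0$ survive, and we obtain \eqref{eq:key}. Lemma \ref{lem:star} finishes the proof.
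\end{proof}

\section{Stairs}\label{sec:stairs}

In this section $a\ge1$ and $b\ge2$ are arbitrary. We write $B(n)=B_{a,b}(n)$, and $B(n)=0$ for $n<0$. For $N\in\N$, $\mu\subset\delta_N$ and $1\le j\le N$ put
\[
r_j=N+j-1-\mu_j\,,\qquad m_j=\lfloor r_j/2\rfloor\,,
\]
so that $0\le r_1<\dots<r_N\le2N-1$. Let $J_0$ and $J_1$ be the sets of $j$ for which $r_j$ is even and odd, respectively, and let $l_N(\mu)=\sum_{j\in J_0}(m_j+j+1)$. Finally, let $F_N(\mu)$ be what remains of the matrix
\[
\bigl((-1)^{m_j+1-i}B(m_j+1-i)\bigr)_{1\le i,j\le N}
\]
after column $j$ and row $m_j+1$ have been deleted for each $j\in J_0$. An empty determinant is $1$.

\begin{thm}[{\cite[Theorem 4.1]{BY}}]\label{thm:stairs}
Every stair $\delta_N/\mu$ satisfies
\[
\zeta(a,b;\delta_N/\mu)=(-1)^{l_N(\mu)}\det F_N(\mu)=(-1)^{l_N(\mu')}\det F_N(\mu')\,.
\]
\end{thm}

\begin{example}
For $N=3$ and $\mu=\emptyset$ we have $(r_1,r_2,r_3)=(3,4,5)$, $J_0=\{2\}$ and $l_3(\mu)=5$. Hence
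\[
\zeta(a,b;\delta_3)=-\begin{vmatrix}-B(1)&B(2)\\ B(0)&-B(1)\end{vmatrix}=B(0)B(2)-B(1)^2\,.
\]
For $(a,b)=(1,3)$ this is the determinant in the introduction.
\end{example}

As in \cite{BY}, we start from the Jacobi--Trudi formulas of \cite{NPY}. We recall their lattice path proof in the case we need. Let $h_r=\zeta^\star(\dots,a,b,a,b)$ and $e_r=\zeta(\dots,a,b,a,b)$, where the index alternates, has length $r$ and ends in $b$. Put $h_0=e_0=1$, and $h_r=e_r=0$ for $r<0$.

\begin{lemma}\label{lem:JT}
With the numbers $r_j$ attached to $\mu$,
\[
\zeta(a,b;\delta_N/\mu)=\det(h_{r_j+2-2i})_{1\le i,j\le N}\,,\qquad
\zeta(a,b;\delta_N/\mu')=\det(e_{r_j+2-2i})_{1\le i,j\le N}\,.
\]
\end{lemma}
\begin{proof}
The Lindstr\"om--Gessel--Viennot lemma \cite{Li,GV} states the following. In a finite acyclic directed graph with weighted edges, the determinant of the path sums from $N$ sources to $N$ sinks is the sum of the weights of the vertex-disjoint path systems, each taken with the sign of its permutation.

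Let $k_c=b$ if $c\equiv N+1\pmod2$ and $k_c=a$ otherwise. The box $(i,j)$ has the exponent $k_{j-i}=k_{i-j}$. On $\{-N,\dots,N\}\times\{1,\dots,M\}$ take the edges $(c,m)\to(c,m+1)$ of weight $1$ and $(c-1,m)\to(c,m)$ of weight $m^{-k_c}$. Record row $i$ of a tableau with entries at most $M$ as the heights of the horizontal steps of a path from $(\mu_i-i,1)$ to $(N+1-2i,M)$. The columns increase strictly exactly when these paths are disjoint, and by planarity no other permutation admits disjoint paths. A path from the $j$-th source to the $i$-th sink has $r_j+2-2i$ horizontal steps, the last of which has the exponent $b$. Letting $M\to\infty$ gives the first formula.

For the second, replace each horizontal edge by an edge $(c-1,m)\to(c,m+1)$ of the same weight, and extend the graph and move the sinks to height $M+1$. The paths now record the columns of a tableau of shape $\delta_N/\mu'$. They are disjoint exactly when its rows increase weakly.
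\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stairs}]
Define numbers $\beta(n)$, with $\beta(n)=0$ for $n<0$, by
\[
\sum_{n\ge0}h_{2n+1}z^n=\Bigl(\sum_{n\ge0}h_{2n}z^n\Bigr)\Bigl(\sum_{n\ge0}(-1)^n\beta(n)z^n\Bigr)\,.
\]
Since $1\le m_j+1\le N$, comparing coefficients gives a factorization of $N\times N$ matrices,
\[
(h_{r_j+2-2i})_{i,j}=(h_{2k-2i})_{i,k}\cdot(C_{k,j})_{k,j}\,.
\]
Here column $j$ of $C$ is the $(m_j+1)$-th unit vector if $j\in J_0$, and $C_{k,j}=(-1)^{m_j+1-k}\beta(m_j+1-k)$ if $j\in J_1$. The first factor is unitriangular, so $\zeta(a,b;\delta_N/\mu)=\det C$.

Apply this to the ribbon $\delta_{n+1}/\delta_{n-1}$, for which $(r_j)=(2,4,\dots,2n,2n+1)$. The first $n$ columns of $C$ are the unit vectors with numbers $2,\dots,n+1$, and the last column begins with $(-1)^n\beta(n)$. Hence $B(n)=\det C=\beta(n)$.

For a general $\mu$, Laplace expansion along the columns in $J_0$ now gives $\det C=(-1)^{l_N(\mu)}\det F_N(\mu)$. Since $\delta_{n-1}'=\delta_{n-1}$, the same argument applies with $e_r$ in place of $h_r$ and gives $\zeta(a,b;\delta_N/\mu')=(-1)^{l_N(\mu)}\det F_N(\mu)$. Exchanging $\mu$ and $\mu'$ yields the second formula.
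\end{proof}

The Hankel determinants of \cite[Theorem 4.4 and Corollary 4.6]{BY} are a special case.

\begin{cor}
Let $0\le n<N$.
\begin{enumerate}[i)]
\item If $N-n$ is even and $d=\frac{N-n}2$, then
\[
\zeta(a,b;\delta_N/\delta_n)=\det\bigl(B(i+j+n-1)\bigr)_{1\le i,j\le d}\,.
\]
\item If $N-n$ is odd and $d=\frac{N+n+1}2$, then
\[
\zeta(a,b;\delta_N/\delta_n)=(-1)^{n(n+1)/2}\det\bigl(B(i+j-n-2)\bigr)_{1\le i,j\le d}\,.
\]
\end{enumerate}
For $(a,b)=(1,3)$ these formulas remain true if each $B(k)$ with $k\ge0$ is replaced by $\zeta(4k+3)$ and the right-hand side is multiplied by $4^{-d(N-d)}$.
\end{cor}
\begin{proof}
Let $\mu=\delta_n$ and $w=N-d$. The sequence $(r_j)$ runs from $N-n$ to $N+n$ in steps of $2$ and then on to $2N-1$ in steps of $1$. In both cases its even terms are $2d,2d+2,\dots,2N-2$ and its odd terms are $2w+1,2w+3,\dots,2N-1$. So $F_N(\mu)=\bigl((-1)^{w+j-i}B(w+j-i)\bigr)_{1\le i,j\le d}$. Taking out the signs and reversing the rows, we get
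\[
\det F_N(\mu)=(-1)^{dw+d(d-1)/2}\det\bigl(B(i+j+w-d-1)\bigr)_{1\le i,j\le d}\,.
\]
Passing from the deleted rows and columns to the remaining ones shows that $l_N(\mu)\equiv\frac{d(d+1)}2+\sum_{j\in J_1}j\pmod2$. The total exponent of $-1$ is therefore congruent to $\sum_{j\in J_1}(N+j)$, and hence to $\sum_{j\in J_1}\mu_j$. This sum is $0$ in case i), where $J_1$ avoids $\{1,\dots,n\}$, and $n(n+1)/2$ in case ii), where $J_1$ contains $\{1,\dots,n\}$. The last assertion follows from Theorem \ref{thm:AB}, because in each term of the determinant the arguments of $B$ add up to $dw$.
\end{proof}

\section{Other shapes and discussion}\label{sec:discussion}

\noindent{\bf Ribbons with an even number of boxes:}
By \eqref{eq:PQ}, the number $S_{1,3}(n)=(\oQ^n1)(0)$ is the value of the first ribbon in \eqref{eq:intro} without its bottom-left box. By \eqref{eq:fg}, $f_\pm(0)=\prod_m(1\mp s/m^2)^{-1}$. Setting $x=0$ in $E_0=f_+f_-$ therefore gives $4^nS_{1,3}(n)=\zeta^\star(\{4\}^n)$, which is \cite[Theorem 3.4 i)]{BY}.

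\medskip
\noindent{\bf Earlier ideas:}
The integrals in Section \ref{sec:ribbons} are instances of Yamamoto's poset integrals \cite{Ya}. Their use for ribbons, and the duality in Lemma \ref{lem:int}, go back to \cite[Section 6]{NPY}. Up to a factor independent of $x$, the expansion of $f_+f_-$ in Lemma \ref{lem:prod} is the product formula of \cite[Theorem 11.1]{BBBL}, and a hypergeometric form of $E_1$ occurs in the proof in \cite{BY}. Shuffle versions of such products are given in \cite{BBBL98} and \cite[Section 4]{BB02}. They are used in \cite{HMS} and \cite{AC} to evaluate related multiple zeta values by means of strings of $2$'s.

\medskip
\noindent{\bf What makes the proof shorter:}
The factors $f_\pm$ are built from zeta-star sums, so that they equal $1$ at $x=1$. Their product then generates the ribbons directly, with no passage through columns and no gamma factors, and the limit $x\to1$ leaves a single term. The same computation contains $E_3$, which takes the place of the theorem of Bowman and Bradley. For the stairs the outline is that of \cite{BY} and the gain is smaller. One factorization replaces the inductive reduction of \cite[Lemma 4.3]{BY}, and the ribbon case of the formula itself replaces the recursions of \cite[Lemma 3.2]{BY}.

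\end{document}
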